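# Integral shuffle realizations and PBWD bases for quantum loop algebras of every finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be any finite-dimensional simple Lie algebra. We describe, by explicit divisibility conditions, the images in the Feigin–Odesskii shuffle algebra of the Lusztig and the De Concini–Kac–Procesi $\mathbb Z[v^{\pm1}]$-forms of $U_v^>(L\mathfrak g)$. We prove that the two forms are dual, and we construct PBWD bases of both for every convex order. We deduce a shuffle realization of the Yangian $Y_\hbar^>(\mathfrak g)$.

## 1. Introduction

### 1.1. Setting

Let $\mathfrak g$ have simple roots $\alpha_i$ $(i\in I)$, Cartan matrix $(a_{ij})$, positive roots $\Delta^+$, positive cone $Q_+$, nilpotent subalgebra $\mathfrak n$ and Weyl group $W$. Short roots have squared length $2$ and long roots have squared length $2\ell$. In types ADE all roots count as short. Put
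$$b_{ij}=(\alpha_i,\alpha_j),\quad v_\beta=v^{(\beta,\beta)/2},\quad v_i=v_{\alpha_i},\quad A=\mathbb Z[v^{\pm1}],\quad \mathbb F=\mathbb Q(v).$$

Let $U=U_v^>(L\mathfrak g)$ be the $\mathbb F$-algebra generated by $e_{i,r}$ $(i\in I,\ r\in\mathbb Z)$ with Drinfeld's relations, as in [HT1]. It is graded by weight $k\in Q_+$ and by loop degree. A coweight $\lambda$ defines an automorphism $\tau_\lambda:e_{i,r}\mapsto e_{i,r+\lambda(\alpha_i)}$.

For $k=\sum k_i\alpha_i$ let $X_k=\{x_{i,a}:1\le a\le k_i\}$, where $x_{i,a}$ has *colour* $i$. Let $R_k$ be the ring of Laurent polynomials in $X_k$ over $A$ that are symmetric in each colour. For $x,x'$ of colours $i,j$ put $\zeta(x,x')=(x-v^{-b_{ij}}x')/(x-x')$. The shuffle homomorphism is given by $\Psi(e_{i,r})=x_{i,1}^r$ and
$$\Psi(y'y'')=\sum_{X'\sqcup X''}\Psi(y')(X')\,\Psi(y'')(X'')\prod_{x'\in X',\,x''\in X''}\zeta(x',x'').$$
For $y\in U_k$ write $\Psi(y)=f_y/D_k$. Here $D_k=\prod(x_{i,a}-x_{j,b})$, the product being over adjacent $i<j$ for a fixed order on $I$.

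Let $S_k\subset\mathbb FR_k$ be defined by the *wheel conditions*: for adjacent $i,j$, the polynomial vanishes when
$$(x_{i,1},\dots,x_{i,1-a_{ij}})=(z,v_i^2z,\dots,v_i^{-2a_{ij}}z),\qquad x_{j,1}=v_i^{-a_{ij}}z .$$
Neguț and Tsymbaliuk [NT1] proved that $y\mapsto f_y$ is a bijection $U_k\to S_k$.

Fix a convex order on $\Delta^+$, that is, a reduced expression of the longest element $w_0$. Let $E_\beta$ be the corresponding root vectors in the generators $E_i=e_{i,0}$, formed with Lusztig's operators $T_i=T'_{i,-1}$ [L1]. For each $(\beta,s)\in\Delta^+\times\mathbb Z$ choose any coweight $\lambda$ with $\lambda(\beta)=s$, and set
$$E_{\beta,s}=\tau_\lambda E_\beta,\qquad E_{\beta,s}^{(n)}=E_{\beta,s}^n/[n]_{v_\beta}!,\qquad \mathcal E_{\beta,s}=(v_\beta-v_\beta^{-1})E_{\beta,s}.$$
The *Lusztig form* $\mathbf U$ is the $A$-subalgebra generated by all $e_{i,r}^{(n)}$. The *De Concini–Kac–Procesi form* $\mathcal U$ is the $A$-subalgebra generated by all $\mathcal E_{\beta,s}$.

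### 1.2. Previously known results

* Over $\mathbb F$, the shuffle realization is known in all finite types [NT1]. The PBW bases of [NT1] are of Beck's affine type, and their order interleaves the finite roots.
* For one Lyndon order, PBWD bases of $\mathbf U$ and shuffle realizations of $\mathbf U$ and of the Yangian were obtained type by type. Type $A_n$ is in [T1], types $B_n,G_2$ are in [HT1], and types $C_n,D_n$ are in [HT2].
* The same papers treat RTT forms in the classical types. In types A, C, D the RTT form is $\mathcal U$. In type B it is a differently normalized lattice, which we do not consider.
* The duality of $\mathbf U$ and $\mathcal U$ is known in type A [T2].
* In types ADE, [NT2] constructs specialization maps over $\mathbb F$.
* Jindal and Neguț [JN1] describe loop-nilpotent $K$-theoretic Hall algebras of quivers by conditions like those of Theorem C below, with additional linear factors. They leave open the comparison with the form of [T1]. In types ADE they identify the cohomological analogue with the Drinfeld–Gavarini dual of the Yangian [JN2].

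### 1.3. Results

In all statements $\mathfrak g$ is of arbitrary finite type. Order $\Delta^+\times\mathbb Z$ lexicographically.

**Theorem A.** *For every convex order and all choices of the coweights, the ordered monomials $\prod E_{\beta,s}^{(n_{\beta,s})}$ form an $A$-basis of $\mathbf U$, and the ordered monomials $\prod\mathcal E_{\beta,s}^{n_{\beta,s}}$ form an $A$-basis of $\mathcal U$. The algebra $\mathcal U$ is independent of all choices.*

After identifying the two halves of the loop algebra, the new Drinfeld pairing is the following form on $U$ (see [E], [NT1]):
$$\langle y,e_{i_1,r_1}\cdots e_{i_n,r_n}\rangle=\prod_a(1-v_{i_a}^{-2})^{-1}\cdot[z_1^{r_1}\cdots z_n^{r_n}]\ \frac{\Psi(y)(z_1,\dots,z_n)}{\prod_{a<b}\zeta(z_a,z_b)}.\tag{1}$$
Here $z_a$ has colour $i_a$, and the expansion is in $|z_1|\ll\dots\ll|z_n|$. Different weights are orthogonal.

**Theorem B.** $\mathcal U=\{y:\langle y,\mathbf U\rangle\subset A\}$ *and* $\mathbf U=\{y:\langle y,\mathcal U\rangle\subset A\}$.

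A *pattern* consists of a weight $\beta$, integer exponents $c_x$ $(x\in X_\beta)$, and a modulus $\mu\in A$. Let $\mathcal P$ be a family of patterns. Partition $X_k$ into blocks, and identify each block $B$, respecting colours, with the variables of a pattern in $\mathcal P$ of modulus $\mu_B$. We call $f\in S_k$ *$\mathcal P$-divisible* if, for every such choice,
$$f\big|_{x=v^{c_x}z_B\ (x\in B)}\ \in\ \Big(\prod_B\mu_B\Big)A[z_B^{\pm1}].\tag{2}$$

Fix $h:I\to\mathbb Z$ with $h(i)-h(j)=\pm b_{ij}$ for adjacent $i,j$. Put $\kappa(k)=\deg D_k=\sum_{i<j\text{ adjacent}}k_ik_j$. We use three families of patterns.

| Family | Weight | Exponents | Modulus |
|---|---|---|---|
| string | $t\alpha_i$, $t\ge1$ | $0,b_{ii},\dots,(t-1)b_{ii}$ | $\prod_{a=1}^t(v_i^{2a}-1)$ |
| root | $\beta\in\Delta^+$ | any $c_x\in h(i)+\{0,2,\dots,2\kappa(\beta)\}$ for $x$ of colour $i$ | $(v^2-1)^{\kappa(\beta)}$ |
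| chain | $\alpha_{j_1}+\dots+\alpha_{j_m}$ | $-\ell p$ on colour $j_p$ | $(v^{2\ell}-1)^{m-1}$ |

In the last row, $j_1,\dots,j_m$ $(m\ge1)$ is any path in the Dynkin diagram with $j_1,\dots,j_{m-1}$ long. In types ADE we put $\ell=1$, and only $m=1$ occurs. In type $G_2$, with $\alpha_1$ long, we add one more chain pattern. It has weight $\alpha_1+2\alpha_2$, exponents $(-3;-6,-4)$ and modulus $(v^6-1)(v^4-1)$.

**Theorem C.** *An element $y\in U_k$ lies in $\mathcal U$ if and only if $f_y$ is string-divisible.*

**Theorem D.** *An element $y\in U_k$ lies in $\mathbf U$ if and only if $f_y$ is both root-divisible and chain-divisible. In types ADE it suffices to require root-divisibility for the single pattern $c_x=h(i)$ of each root.*

Thus in types ADE there is one condition for each Kostant partition, as in type A.

The rational shuffle homomorphism on $Y=Y_\hbar^>(\mathfrak g)$ and the rational wheel conditions are obtained by replacing each $x-v^cx'$ by $x-x'-c\hbar/2$; see [HT1, §5].

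**Theorem E.** *The rational shuffle homomorphism is injective. The numerators of the elements of $Y_k$ are exactly the colour-symmetric $f\in\mathbb Q[\hbar][X_k]$ that satisfy the wheel conditions and the following condition. For every partition of $X_k$ into blocks $B$ with weights $\beta_B\in\Delta^+$, the polynomial $f$ vanishes to order at least $\sum_B\kappa(\beta_B)$ on the subspace where $\hbar=0$ and the variables within each block coincide.*

**What is new.** Theorems A, D and E are new in types $E_6,E_7,E_8,F_4$. Theorem A also removes the restriction on the convex order in the other types. Theorem B is new outside type A. Theorem C is a new description of $\mathcal U$ in types B, E, F, G.

**Method.** We prove Theorem A by induction on a reduced word, using a reflection isomorphism between two subalgebras of $U$. This is a loop version of [L1, Ch. 38]; related braid actions appear in [DK] and [DPSSV]. Duality then reduces Theorem C to rank one, and Theorem D to testing one element for each root.

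## 2. Two lattices and their reflections

Let $\hat U$ be the untwisted Drinfeld–Jimbo quantum affine algebra. Its positive part $\hat U^+$ has Lusztig's twisted coproduct $\mathsf r$ and symmetric form, with
$$\langle E_j,E_j\rangle=(1-v_j^{-2})^{-1},\qquad\langle y,y'y''\rangle=\langle\mathsf r(y),y'\otimes y''\rangle .$$
We write $\langle\,,\rangle$ for this form. Section 4 shows that it agrees with (1).

The extended affine Weyl group contains the translations $t_\lambda:\alpha\mapsto\alpha+\lambda(\alpha)\delta$. Put $\operatorname{Inv}(u)=\{\gamma>0:u^{-1}\gamma<0\}$, and call a product *reduced* if lengths add. For a reduced product,
$$T_{uu'}=T_uT_{u'},\qquad \operatorname{Inv}(uu')=\operatorname{Inv}(u)\sqcup u\operatorname{Inv}(u').$$
Conversely, if $\operatorname{Inv}(u)\subset\operatorname{Inv}(u'')$, then $u''$ is a reduced product $uu'$. For dominant $\lambda$,
$$\operatorname{Inv}(t_\lambda)=\{\alpha+n\delta:\alpha\in\Delta^+,\ 0\le n<\lambda(\alpha)\}.$$
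Let $\omega_i$ be the fundamental coweights and let $\rho$ be their sum.

We use the following standard facts.

**(F1)** ([L1, 38.2, 40.2], [Ta, §2].) A reduced expression of $u$ defines root vectors $E_\gamma$, $\gamma\in\operatorname{Inv}(u)$. The ordered monomials $\prod E_\gamma^{(n_\gamma)}$ are orthogonal, with self-pairings $\prod_\gamma\prod_{a=1}^{n_\gamma}(1-v_\gamma^{-2a})^{-1}$. They span a subalgebra $U(u)$ that is independent of the expression, and $\mathsf r(U(u))\subset\hat U^+\otimes U(u)$.

**(F2)** ([L1, 41.1], [Ki, §4], [GY].) The $A$-span $\mathbf L(u)$ of these monomials is the intersection of $U(u)$ with Lusztig's $A$-form of $\hat U^+$. The $A$-span $\mathcal L(u)$ of the monomials $\prod((v_\gamma-v_\gamma^{-1})E_\gamma)^{n_\gamma}$ is the intersection of $U(u)$ with the dual lattice. Both are subalgebras. By Levendorskii–Soibelman straightening, these monomials remain bases when the factors are put in any other fixed order. At $v=1$, each $E_\gamma$ becomes a nonzero root vector of the affine Lie algebra.

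**(F3)** ([B], [Da].) The algebra $U$ embeds in $\hat U$, with $e_{i,0}=E_i$ and $e_{i,r}$ of weight $\alpha_i+r\delta$. For dominant $\lambda$, the operator $T_{t_\lambda}$ acts on each bihomogeneous component of $U$ as $\pm\tau_\lambda$.

Let $U_{\ge0}$ be the subalgebra generated by the $e_{i,r}$ with $r\ge0$.

**Lemma 2.1.** *For dominant $\lambda$, the element $\tau_\lambda E_\beta$ is, up to sign, a root vector of $U(t_{\lambda+\rho})$ for some reduced expression. Moreover, $U_{\ge0}=\bigcup_{\lambda\text{ dominant}}U(t_\lambda)$.*

*Proof.* The product $t_\lambda w_0$ is reduced, and its inversion set lies in $\operatorname{Inv}(t_{\lambda+\rho})$. This proves the first claim, and hence the inclusion $\subset$.

The union has the bigraded dimensions of the enveloping algebra $U(\mathfrak n[t])$. The dimensions of $U_{\ge0}$ are at least these, because its generators specialize at $v=1$ to generators of $U(\mathfrak n[t])$. ∎

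Let $L$ stand for either $\mathbf L$ or $\mathcal L$. Taking unions over dominant coweights, put
$$L_{\ge0}=\bigcup_\lambda L(t_\lambda),\qquad L=\bigcup_\lambda\tau_{-\lambda}L_{\ge0}.$$
For dominant $\lambda,\lambda'$ the product $t_\lambda t_{\lambda'}$ is reduced. So $\tau_\lambda$ sends PBW monomials of $U(t_{\lambda'})$ to PBW monomials of $U(t_{\lambda+\lambda'})$, up to sign. Hence the form on $U_{\ge0}$ extends uniquely to a form on $U$ invariant under all $\tau_\lambda$. Also, $L$ is a subalgebra stable under all $\tau_\lambda$.

Fix root vectors $E_\gamma$ for $t_\rho$. The ordered monomials in the $\tau_{m\rho}E_\gamma$, $m\in\mathbb Z$, give an orthogonal basis of $U$. By (F1) and (F2),
$$\mathbf L\text{ and }\mathcal L\text{ have bihomogeneous }A\text{-bases that are dual to each other.}\tag{3}$$

Put $L^i=\bigoplus_nL_{n\alpha_i}$. Any of the above root vectors of weight $\alpha_i+r\delta$ is a unit multiple of $e_{i,r}$, since both generate the same rank one component of $\mathbf L$. So the normalized monomials in the $e_{i,r}$, taken in any fixed order, form a basis of $L^i$.

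Below, an equality such as $L=N\otimes L^i$ means that the multiplication map is bijective.

**Proposition 2.2.** *For each $i\in I$ there is a bigraded subalgebra $N\subset L$ such that $N':=T_iN$ lies in $L$ and*
$$L=N\otimes L^i=L^i\otimes N'.$$
*Moreover, $N\supset L(w)$ for every $w\in W$ with $\alpha_i\notin\operatorname{Inv}(w)$.*

*Proof.* Put $\varpi=\rho-\omega_i$ and
$$\Omega=(\Delta^+\setminus\{\alpha_i\})+\mathbb N\delta=\bigcup_n\operatorname{Inv}(t_{n\varpi}).$$
Define
$$N^+=\bigcup_nL(t_{n\varpi}),\qquad N=\bigcup_n\tau_{-n\varpi}N^+ .$$
Then $L(u)\subset N^+$ whenever $\operatorname{Inv}(u)\subset\Omega$. This gives the last assertion.

*Step 1.* Both sides of $s_it_{n\varpi}=t_{n\varpi}s_i$ are reduced. Hence $T_i$ commutes with $T_{t_\varpi}$. Apply (F2) to these two factorizations, shift by $\tau_{-m\varpi}$, and take unions. This gives $N'\subset L$ and
$$N\otimes L(s_i)=N'\otimes L(s_i)=L(s_i)\otimes N=L(s_i)\otimes N'.\tag{4}$$

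*Step 2: $N'=\tau_{\omega_i}N$.* Write $t_{\omega_i}=s_iu$ as a reduced product. Then $s_i\cdot u\cdot t_{n\varpi}$ is reduced, and
$$\operatorname{Inv}(ut_{n\varpi})=s_i\big(\operatorname{Inv}(t_{\omega_i+n\varpi})\setminus\{\alpha_i\}\big)\subset\Omega .$$
Therefore $T_uN^+\subset N^+$. The case $n=0$ shows that $t_{m\varpi}$ is a reduced product $uu'$ for some $m$.

Now $u\cdot u'\cdot t_{n\varpi}$ is reduced, so $\operatorname{Inv}(u't_{n\varpi})$ consists of positive roots in $u^{-1}\Omega$. The linear part of $u$ is $s_i$, so these roots lie in $\Omega$. Hence $T_{u'}N^+\subset N^+$, and
$$\tau_{m\varpi}N^+\subset T_uN^+\subset N^+.$$
Since $T_u=T_i^{-1}T_{t_{\omega_i}}$ commutes with $T_{t_\varpi}$, we get $T_uN=N$. Thus $\tau_{\omega_i}N=T_iT_uN=N'$.

*Step 3.* Let $L'=\bigcup_n\tau_{-n\varpi}L_{\ge0}$. Let $L^i_{\ge c}$ be the span of the basis monomials in the $e_{i,r}$ with $r\ge c$. We claim that
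$$\tau_{c\omega_i}L'=N\otimes L^i_{\ge c}\qquad(c\le0).\tag{5}$$

Use the factorization $t_{n\rho}=t_{n\varpi}t_{n\omega_i}$. Each of its root vectors of loop degree $<n$ is either a root vector of $t_{n\varpi}$ or a unit multiple of some $e_{i,r}$. By (F2), $L_{\ge0}=N^+\otimes L^i_{\ge0}$ in degrees $<n$, and hence in all degrees. Applying the $\tau_{-m\varpi}$ gives (5) for $c=0$.

Assume (5) for some $c\le 0$. Order the factors in $L^i_{\ge c}$ so that $e_{i,0}$ comes first. By (4) we may replace $N$ by $N'$ in (5). Applying $\tau_{-\omega_i}$ and Step 2 gives (5) for $c-1$.

The union over $c$ gives $L=N\otimes L^i$. The same argument with the factors reversed gives $L=L^i\otimes N$. Applying $\tau_{\omega_i}$ gives $L=L^i\otimes N'$. ∎

## 3. Proof of Theorem A

For a reduced word $(i_1,\dots,i_l)$ in $W$ put $w_p=s_{i_1}\cdots s_{i_p}$ and $\beta_p=w_{p-1}\alpha_{i_p}$. Define right ideals
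$$J_p=\sum_{q\le p}\ \sum_{n\ge1}L_{n\beta_q}L,\qquad J_0=0.$$

**Lemma 3.1.**

(a) *If $w_l^{-1}k\notin Q_+$, then $L_k\subset J_l$.*

(b) *For $l\ge1$ there is a surjective algebra homomorphism $\chi:\bigoplus_nL_{n\beta_l}\to L^{i_l}$ that preserves $n$ and the loop degree. Its kernel is the intersection of its domain with $J_{l-1}$. Its $\mathbb F$-linear extension sends $E_{\beta_l}$ to $e_{i_l,0}$.*

*Proof.* We induct on $l$. The case $l=0$ is trivial.

For $q<l$, the root $w_{l-1}^{-1}\beta_q$ is negative and different from $-\alpha_{i_l}$. So (a) for the word $(i_1,\dots,i_{l-1})$ gives
$$L_{n\beta_l}L_{n'\beta_q}\subset J_{l-1}\qquad(q<l,\ n'\ge1).\tag{6}$$
In particular, $J_{l-1}$ meets $\bigoplus_nL_{n\beta_l}$ in a two-sided ideal.

Let $i=i_1$, and take $N,N'$ from Proposition 2.2. Denote the data of the word $(i_2,\dots,i_l)$ by $w'_p=s_iw_p$, $\beta'_p=s_i\beta_p$ and $J'_p$, keeping the old indices. Thus $J'_1=0$. Put
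$$H_p=\sum_{2\le q\le p}\ \sum_{n\ge1}N_{n\beta'_q}N .$$

Let $2\le p\le l$. The root $(w'_{p-1})^{-1}\alpha_i$ is positive and different from $\alpha_{i_p}$. By induction, $L_{n\beta'_p-c\alpha_i}\subset J'_{p-1}$ for $c>0$. Since $L=N\otimes L^i$, it follows that
$$L_{n\beta'_p}\subset N_{n\beta'_p}+J'_{p-1}.\tag{7}$$
Induction on $p$ now gives $J'_p=H_pL=H_p\otimes L^i$. Hence
$$J'_p\cap N=H_p.\tag{8}$$

By (a) for the primed word and (8), we have $N_k\subset H_p$ whenever $(w'_p)^{-1}k\notin Q_+$. Apply $T_i$ and use $L=J_1\oplus N'$. For $1\le p\le l$ we obtain
$$L_k\subset J_1+T_iH_p\subset J_p\qquad\text{whenever }w_p^{-1}k\notin Q_+.\tag{9}$$
This proves (a).

For $q\le p$ and $n\ge1$,
$$L_{n\beta_q}L=L_{n\beta_q}L^iN'\subset\sum_{c\ge0}L_{n\beta_q+c\beta_1}N'.$$
Since $w_p^{-1}\beta_q$ and $w_p^{-1}\beta_1$ are negative, (9) applies to each weight $n\beta_q+c\beta_1$. Also, $J_1+T_iH_p$ is a right $N'$-module. Therefore
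$$J_p=J_1\oplus T_iH_p.\tag{10}$$

Part (b) is trivial for $l=1$. For $l\ge2$, the equality (10), the map $T_i^{-1}$, and (7)–(8) give, in turn, algebra isomorphisms
$$\bigoplus_n(L/J_{l-1})_{n\beta_l}\cong\bigoplus_n(N'/T_iH_{l-1})_{n\beta_l}\cong\bigoplus_n(N/H_{l-1})_{n\beta'_l}\cong\bigoplus_n(L/J'_{l-1})_{n\beta'_l}.$$
They send $E_{\beta_l}=T_iE_{\beta'_l}$ to $E_{\beta'_l}$, because $E_{\beta'_l}\in U(w'_l)\subset\mathbb FN$. Induction finishes the proof. ∎

Now take the reduced word of $w_0$ that defines the convex order.

*One root at a time.* The automorphism $\tau_\lambda$ preserves $J_{l-1}$, so it induces through $\chi$ an automorphism of $L^{i_l}$. The components of $L_{\alpha_{i_l}}$ of fixed loop degree are free of rank one. Hence $\chi(E_{\beta_l,s})$ is a unit multiple of $e_{i_l,s}$, for every choice of $\lambda$.

The normalized ordered monomials in the $E_{\beta_l,s}$ therefore map to a basis of $L^{i_l}$. Writing $B_{l,n}$ for their span in weight $n\beta_l$, we get
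$$L_{n\beta_l}\subset B_{l,n}+J_{l-1}.\tag{11}$$

*Spanning.* Lemma 3.1(a) for $w_0$ applies to every nonzero $k\in Q_+$. So $L$ is spanned by the products
$$L_{n_1\beta_{l_1}}\cdots L_{n_m\beta_{l_m}},\qquad n_a\ge1,\quad l_a\ne l_{a+1}.$$
Attach to such a product the word $l_1^{n_1}\cdots l_m^{n_m}$. There are finitely many words of a given weight, and we induct on their lexicographic order.

Inserting an element of $J_{l_a-1}$ after the first $a-1$ factors produces only smaller words. If $l_a>l_{a+1}$ for some $a$, then (6) therefore expresses the product through smaller words. Otherwise, (11) replaces it by $B_{l_1,n_1}\cdots B_{l_m,n_m}$ modulo smaller words. So the monomials of Theorem A span $L$.

*Independence.* Given finitely many monomials, apply $\tau_{m\rho}$ with $m$ large. By Lemma 2.1, the $E_{\beta,s}$ involved become, up to sign, affine root vectors of distinct weights. At $v=1$ the monomials are independent by the classical PBW theorem. So they are independent over $\mathbb F$.

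*Identification of the lattices.* It follows at once that $\mathcal L=\mathcal U$, and $\mathcal L$ involves no choices. Clearly $\mathbf U\subset\mathbf L$. Conversely, $E_\beta^{(n)}\in\mathbf U$ by (F2), and $\mathbf U$ is stable under the $\tau_\lambda$. Hence $\mathbf L=\mathbf U$. ∎

## 4. Proof of Theorem B

By (3), it suffices to show that the form of §2 satisfies (1). Comparisons of the two pairings are known; we include a proof in our normalization. Both sides of (1) are invariant under the $\tau_\lambda$, so we may work in $U_{\ge0}$.

We need two of Drinfeld's relations in $\hat U$ [B]. There are elements $F_{j,-t}\in\hat U^-$ of weight $-\alpha_j-t\delta$, for $t\ge0$. There are also elements $\psi_{j,m}\in\hat U^+$ of weight $m\delta$, with $\psi_{j,0}=1$ and $\psi_{j,m}=0$ for $m<0$. These are the modes of the Cartan current with $K_j$ and the central factor removed. Put $\psi_j(z)=\sum_m\psi_{j,m}z^{-m}$. For $s,t\ge0$,
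$$(v_j-v_j^{-1})[e_{i,s},F_{j,-t}]\in\delta_{ij}\psi_{j,s-t}K_{\alpha_j+t\delta}+\hat U^-K_{-\alpha_j-s\delta},\tag{12}$$
$$v^{b_{ij}}\psi_j(z)e_{i,s}=\Big(\sum_{m\ge0}g_mz^{-m}e_{i,s+m}\Big)\psi_j(z),\qquad\sum_{m\ge0}g_m(x/z)^m=\frac{\zeta(z,x)}{\zeta(x,z)}.\tag{13}$$
In (13), $x$ has colour $i$ and $z$ has colour $j$.

Fix $j$ and $t\ge0$, and put $\gamma=\alpha_j+t\delta$. By (F1), $\mathsf r(U_{\ge0})\subset\hat U^+\otimes U_{\ge0}$. For $y\in U_{\ge0}$, write $\partial(y)\otimes e_{j,t}$ for the component of $\mathsf r(y)$ whose second factor has weight $\gamma$. The only elements of $U_{\ge0}$ with weight in $\mathbb Z\delta$ are scalars. This has two consequences:
$$\partial(yy')=y\,\partial(y')+v^{(\alpha_j,\operatorname{wt}y')}\partial(y)\,y',\qquad\langle\hat U^+\psi_{j,m},U_{\ge0}\rangle=0\quad(m>0).\tag{14}$$

Iterate Lusztig's commutation formula [L1, 3.1.6]. It shows that, in $\hat U^-\otimes\hat U^+\otimes\hat U^0$, the component of $[y,F_{j,-t}]$ in $1\otimes\hat U^+\otimes K_\gamma$ is given by $(1\otimes\varphi)\mathsf r(y)$. Here $\varphi$ is a functional on $\hat U^+_\gamma$ independent of $y$. For $y\in U_{\ge0}$ this equals $\varphi(e_{j,t})\partial(y)$. Compare with (12), first for $y=e_{j,t}$ and then for $y=e_{i,s}$. We find
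$$\partial(e_{i,s})=\delta_{ij}\psi_{j,s-t}=\delta_{ij}\,[z^t]\,z^s\psi_j(z).$$

Let $y$ be a monomial in the generators. Apply the Leibniz rule in (14), and move $\psi_j(z)$ to the right by (13). The result is $\partial(y)=[z^t]\,y(z)\psi_j(z)$, where $y(z)\in U_{\ge0}((z^{-1}))$ satisfies
$$\Psi(y(z))(X)=\Psi(y)(X,z)\Big/\prod_{x\in X}\zeta(x,z).$$
By the second part of (14), for $y'\in U_{\ge0}$,
$$\langle y,y'e_{j,t}\rangle=\frac{\langle\partial(y),y'\rangle}{1-v_j^{-2}}=\frac{\langle[z^t]y(z),y'\rangle}{1-v_j^{-2}}.$$
Iterating gives (1). ∎

## 5. Restriction to blocks, and proof of Theorem C

From now on we identify $U_k$ with $S_k$ by $y\mapsto f_y$. Put $\eta(x,x')=x-v^{-b_{ij}}x'$ if the colours $i,j$ are adjacent, and $\eta=\zeta$ otherwise. Then
$$f_{y_1\cdots y_m}=\pm\sum_{X^1\sqcup\dots\sqcup X^m}\ \prod_lf_{y_l}(X^l)\prod_{l<l'}\ \prod_{x\in X^l,\,x'\in X^{l'}}\eta(x,x'),\tag{15}$$
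with a sign that depends only on the weights.

We use two rank one results.

**(R1)** $\mathbf U_{n\alpha_i}=R_{n\alpha_i}$. Up to units, the PBWD basis consists of Hall–Littlewood Laurent polynomials [T3, Ch. 1].

**(R2)** Theorem C holds for $k=n\alpha_i$. This is the $\mathfrak{sl}_2$ case of [T1, Theorem 3.34], stated there over $\mathbb C[v^{\pm1}]$. It descends to $A$, because the basis of $\mathcal U_{n\alpha_i}$ is obtained from the basis in (R1) by multiplying by monic Laurent polynomials in $v$.

By (R1) and (15), each $\mathbf U_k$ is an $R_k$-module. Formula (1) gives $\langle gy,y'\rangle=\langle y,g^*y'\rangle$, where $g^*(x)=g(x^{-1})$. So $\mathcal U_k$ is also an $R_k$-module, by Theorem B.

Let $\pi$ be a prime element of $A$, and let $O=A_{(\pi)}$, a discrete valuation ring. A free $A$-module is the intersection of these localizations. So membership in $\mathbf U$ or $\mathcal U$, and condition (2), can be tested over each $O$.

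Given $k=k^1+\dots+k^m$, split $X_k=X^1\sqcup\dots\sqcup X^m$ accordingly. This gives an inclusion $S_k\subset\bigotimes_lS_{k^l}$.

**Lemma 5.1.** *Let $\{L,L^*\}=\{O\mathbf U,O\mathcal U\}$ and $f\in S_k$. Then $\langle f,L^*_{k^1}\cdots L^*_{k^m}\rangle\subset O$ if and only if $f\in\bigotimes_lL_{k^l}$.*

*Proof.* Let $G$ be the inverse of the product of the $\eta$'s in (15), expanded in $|X^1|\ll\dots\ll|X^m|$. Formula (1) gives
$$\langle f,y_1\cdots y_m\rangle=\pm\langle fG,\,y_1\otimes\dots\otimes y_m\rangle .$$
Grade by the degrees in the separate sets $X^l$. By (3), the first condition says that every homogeneous component of $fG$ lies in $\bigotimes_lL_{k^l}$.

The series $G$ is a monomial times a power series over $A$ in the ratios $x/x'$, with unit constant term. So the homogeneous components of both $G$ and $G^{-1}$ lie in $\bigotimes_lR_{k^l}$. Each component of $f\cdot G$ and of $(fG)\cdot G^{-1}$ is a finite sum. The lemma follows because $L_{k^l}$ is a graded $R_{k^l}$-module. ∎

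**Lemma 5.2.** *Let $\mathcal P$ have finitely many patterns of each weight, and at least one of each weight $\alpha_i$. Let $M_k\subset S_k$ be defined by the conditions (2) over $O$. Then $\bigotimes_lM_{k^l}$ consists of the elements of $\bigotimes_lS_{k^l}$ that satisfy these conditions for all partitions refining $X^1\sqcup\dots\sqcup X^m$. In particular, $M_k\subset\bigotimes_lM_{k^l}$.*

*Proof.* Collect all the specializations (2), each divided by its modulus. This gives a map $\Phi_l:S_{k^l}\to\mathbb F\otimes P_l$, with $P_l$ a free $O$-module and $M_{k^l}=\Phi_l^{-1}(P_l)$. It is injective, because the partition into singletons occurs. Also $\mathbb FM_{k^l}=S_{k^l}$.

The modules $M_{k^l}$ and $P_l/\Phi_l(M_{k^l})$ are torsion-free, hence flat. So $\bigotimes M_{k^l}\to\bigotimes P_l$ is injective with torsion-free cokernel. Thus $\bigotimes M_{k^l}=(\bigotimes\Phi_l)^{-1}(\bigotimes P_l)$, which is the claim. ∎

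*Proof of Theorem C.* Let $\mathcal P$ be the string family. Each string has one colour, so Lemma 5.2 and (R2) give
$$M_k=S_k\cap\bigotimes_{i\in I}O\mathcal U_{k_i\alpha_i}.$$
This contains $O\mathcal U_k$ by Lemma 5.1.

Conversely, for any decomposition $k=\sum_ln_l\alpha_{i_l}$, Lemma 5.2 gives $M_k\subset\bigotimes_lO\mathcal U_{n_l\alpha_{i_l}}$. By Lemma 5.1, $M_k$ pairs into $O$ with every product of divided powers of generators. Theorem B gives $M_k\subset O\mathcal U_k$. ∎

## 6. Proof of Theorem D

Let $\sigma$ be the substitution $v\mapsto-v$, $x_{i,a}\mapsto(-1)^{h(i)}x_{i,a}$. It multiplies $\eta(x,x')$ by a sign depending only on the colours. So it preserves $\mathbf U_k$ and $S_k$, by (R1) and (15). Under specialization by root patterns, $\sigma$ becomes $v\mapsto-v$. Hence the assertions about root patterns at the prime $v+1$ follow from those at $v-1$.

### 6.1. Necessity

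It suffices to treat $f$ as in (15), with each $y_l\in\mathbf U$ of a single colour. Fix a summand, and write $o(x)=l$ if $x\in X^l$. Variables of different colours have different values of $o$.

*Chains.* No denominator vanishes under the specialization. The factors $\eta$ between different blocks become ratios of primitive polynomials in the $z_B$. By Gauss's lemma, it suffices to show that the factors within a block multiply to an element of $\mu_BA[z_B^{\pm1}]$.

For consecutive variables $x_p,x_{p+1}$ of a chain, $\eta(x_p,x_{p+1})$ becomes $0$, and $\eta(x_{p+1},x_p)$ becomes a unit times $v^{2\ell}-1$. This settles the patterns given by paths.

For the extra $G_2$ pattern, write $(x;x',x'')=(v^{-3}z;v^{-6}z,v^{-4}z)$. The summand vanishes unless $o(x)>o(x')\ge o(x'')$. In that case the factors are $(v^{-6}-1)z$, $(v^{-4}-1)z$, and possibly $\eta(x'',x')=1+v^{-2}$.

So $f$ is chain-divisible. Taking singleton blocks shows in particular that $f\in R_k$.

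*Roots.* Let $O=A_{(v-1)}$. Let $\mathfrak m\subset O[X_k^{\pm1}]$ be the ideal generated by $v-1$ and the differences of variables in a common block. The $\mathfrak m$-adic order is a valuation. The factor $\eta(x,x')$ has order $1$ if $x,x'$ lie in one block and have adjacent colours. It has order $0$ otherwise. Hence
$$f\in\mathfrak m^{\sum_B\kappa(\beta_B)}.\tag{16}$$
The specialization sends $\mathfrak m$ into $(v-1)$. Using $\sigma$ and $f\in R_k$, we conclude that $f$ is root-divisible.

### 6.2. Root vectors attain the bound

**Lemma 6.1.** *For each $\beta\in\Delta^+$ there are a convex order and a root pattern of weight $\beta$ such that the specialization of $f_{E_\beta}$ is not divisible by $(v-1)^{\kappa(\beta)+1}$. In types ADE one can take $c_x=h(i)$.*

*Proof.* Let $y$ lie in the $A_{(v-1)}$-algebra generated by the $e_{i,0}$. For distinct integers $c_x$ put $\Theta(y)=\lim_{v\to1}\Psi(y)|_{x=v^{c_x}}$. On monomials,
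$$\Theta(e_{i_1,0}\cdots e_{i_n,0})=\sum\ \prod_{a<b}\Big(1+\frac{b_{i_ai_b}}{c_a-c_b}\Big),$$
where the sum is over all colour-preserving assignments of the variables to the positions. So $\Theta(y)$ is a rational function of $c$, and it depends only on the image $u\in U(\mathfrak n)$ of $y$.

Let $u$ have weight $\beta$. In $U(\mathfrak g)$ write $[u,F_i]=u_0\alpha_i^\vee+u_1$ with $u_0,u_1\in U(\mathfrak n)$. For a monomial, $u_0$ is the sum of the monomials obtained by deleting one letter $i$. The element $u_1$ is the same sum, with the deletion at position $p$ weighted by $\sum_{b>p}a_{ii_b}$. Let one variable $c$ of colour $i$ tend to infinity. The displayed formula gives
$$\Theta(u)=\Theta(u_0)+c^{-1}\,\Theta\big(b_{ii}u_1-(\alpha_i,\beta-\alpha_i)u_0\big)+(\text{terms in }c^{-2},c^{-3},\dots).$$
If $0\ne u\in\mathfrak n_\beta$ and $\beta$ is not simple, then $u_0=0$ and $u_1=[u,F_i]$. The latter is nonzero for some $i$. By induction on height,
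$$\Theta(u)\ne0\quad\text{for all }0\ne u\in\mathfrak n_\beta.\tag{17}$$

By (16), the value of $(v-1)^{-\kappa(\beta)}f_{E_\beta}|_{x=v^{c_x}}$ at $v=1$ is a polynomial in $c$ of degree at most $\kappa(\beta)$. It equals $D_\beta(c)\Theta(E_\beta)$, so it is nonzero. It therefore cannot vanish on a grid with $\kappa(\beta)+1$ values for each variable. This proves the first claim.

Now let $\mathfrak g$ be of type ADE, and let $\phi$ be evaluation at $x_{i,a}=v^{h(i)}$, as in [NT2]. Orient each edge $i\to j$ so that $h(i)=h(j)+1$. The Euler form of this quiver is
$$\varepsilon(k,k')=\sum_ik_ik'_i-\sum_{i\to j}k_ik'_j.$$
For $y\in U_k$ and $y'\in U_{k'}$, each summand of $f_{yy'}$ in (15) has order at least $-\varepsilon(k,k')$ at the evaluation point. So $\phi(U_kU_{k'})=0$ if $\varepsilon(k,k')<0$.

Choose a convex order in which there are no nonzero morphisms from earlier to later indecomposable representations of the quiver [L2, §4]. Then $\varepsilon(\beta_q,\beta_p)\le0$ for $q<p$. If $\beta=\beta_p$, we get $\varepsilon(n\beta_q,\beta-n\beta_q)\le-n^2$ for $q<p$. Hence $\phi$ kills $(J_{p-1})_\beta$.

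By (11), $\phi(E_\beta)$ divides $\phi(y)$ for every $y\in\mathbf U_\beta$ of loop degree $0$. Write $\beta=\sum k_i\alpha_i$ and take $y=\prod_ie_{i,0}^{(k_i)}$, in order of increasing $h$. Then $\phi(y)$ is a unit times $(v^2-1)^{\kappa(\beta)}$. ∎

### 6.3. Sufficiency

Fix $\pi\ne v+1$ and put $O=A_{(\pi)}$. If $\pi=v-1$, let $\mathcal P$ be the root family, or its stated subfamily in types ADE. Otherwise let $\mathcal P$ be the chain family. In types ADE the chain conditions say only that the coefficients are integral, which the root conditions already imply.

Define $M_k$ as in Lemma 5.2. We prove $M_k=O\mathbf U_k$ by induction on the height of $k$. This is clear in height at most $1$.

For larger height put
$$\mathcal D_k=\sum_{k'+k''=k,\ k',k''\ne0}O\,\mathcal U_{k'}\mathcal U_{k''},\qquad V_k=\{f\in S_k:\langle f,\mathcal D_k\rangle\subset O\}.$$
By Lemma 5.2 and induction, $M_k\subset O\mathbf U_{k'}\otimes O\mathbf U_{k''}$. Lemma 5.1 and §6.1 then give
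$$O\mathbf U_k\subset M_k\subset V_k .$$
All three modules are graded by loop degree. By Theorem B, in degree $s$ there is an embedding
$$(V_k/O\mathbf U_k)_s\hookrightarrow\operatorname{Hom}_O\big((O\mathcal U_k/\mathcal D_k)_s,\ \mathbb F/O\big).$$

If $k$ is not a root, then $O\mathcal U_k=\mathcal D_k$ by Theorem A, and we are done.

Let $k=\beta$ be a root. The $\tau_\lambda$ multiply numerators by monomials and preserve all these modules, so we may take $s=0$. By Theorem A, $(O\mathcal U_\beta/\mathcal D_\beta)_0$ is generated by $\mathcal E_\beta=(v_\beta-v_\beta^{-1})E_\beta$, for any convex order. Thus $(V_\beta/O\mathbf U_\beta)_0$ embeds in $\mathbb F/O$. Every nonzero submodule of $\mathbb F/O$ contains all elements killed by $\pi$. So it suffices to establish one of the following, for some convex order:

* **(i)** $\mathcal E_\beta\in\mathcal D_\beta$;
* **(ii)** $\pi^{-1}E_\beta\in V_\beta\setminus M_\beta$.

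**Case 1: $\pi=v-1$.** We have $\pi E_\beta\in O\mathcal U$ and $\mathcal D_\beta\subset\pi^2O\mathbf U$. So $\pi^{-1}E_\beta\in V_\beta$ by Theorem B. It is not in $M_\beta$ by Lemma 6.1. Thus (ii) holds.

In the remaining cases $v^2-1$ is a unit of $O$.

**Case 2: $\beta$ is a sum of two short positive roots, and is not a short root of $G_2$.** Consider the root subsystem in the plane of the two summands. Its simple roots are $w\alpha_i,w\alpha_j$ for some $w\in W$ and $i,j\in I$. Choose a reduced expression of $w_0$ that begins with $w$ and continues with the longest element of $\langle s_i,s_j\rangle$. The root vectors of the subsystem are then the images under $T_w$ of rank two root vectors.

Either the subsystem is of type $A_2$ with short roots, or it is of type $B_2$ or $G_2$ and $\beta$ is long. In each case the two neighbours $\alpha<\beta<\alpha'$ are short and have sum $\beta$. The rank two relations [L3, §5] give, up to a unit of $A$,
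$$E_{\alpha'}E_\alpha-v^{(\alpha,\alpha')}E_\alpha E_{\alpha'}=\frac{v_\beta-v_\beta^{-1}}{v-v^{-1}}\,E_\beta .$$
Multiplying by $(v-v^{-1})^2$ gives $(v-v^{-1})\mathcal E_\beta\in\mathcal D_\beta$. So (i) holds.

**Case 3: $\beta=\alpha_{j_1}+\dots+\alpha_{j_m}$ is the weight of a chain given by a path.** Here we prove $M_\beta=O\mathbf U_\beta$ directly. There is one variable $x_p$ of each colour $j_p$. Put $u_p=x_p/x_{p+1}$. Every orientation of a path comes from a total order on its vertices. So (15) shows that $\mathbf U_\beta$ is the product of ideals
$$\prod_{p<m}(x_p-v^\ell x_{p+1},\ x_{p+1}-v^\ell x_p)=\prod_{p<m}(u_p-v^\ell,\ v^{2\ell}-1).$$

Use the coordinates $x_1,u_1,\dots,u_{m-1}$ and the splittings $O[u_p^{\pm1}]=O\oplus(u_p-v^\ell)O[u_p^{\pm1}]$. They decompose $f\in M_\beta$ as $\sum_Pf_P$ over subsets $P\subset\{1,\dots,m-1\}$. Here $f_P$ is independent of $u_p$ for $p\in P$, and is divisible by $u_p-v^\ell$ for $p\notin P$.

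Setting $u_p=v^\ell$ for $p\in P$ is a chain specialization. So its result $\sum_{P'\supset P}f_{P'}$ is divisible by $(v^{2\ell}-1)^{|P|}$. The decomposition is direct, so $f_P$ has the same divisibility. Hence every $f_P$ lies in $O\mathbf U_\beta$.

**Case 4: $\beta=\alpha_1+2\alpha_2$ in type $G_2$.** Take the convex order that starts with $\alpha_1$. By [HT1, Lemma 3.1 and §3.2], up to units of $A$,
$$E_2E_{\alpha_1+\alpha_2}-v^{-1}E_{\alpha_1+\alpha_2}E_2=[2]_vE_\beta,\qquad f_{E_\beta}=(v^6-1)(v^4-1)x_{1,1}^2 .$$
The first relation gives $(v^4-1)\mathcal E_\beta\in\mathcal D_\beta$. So (i) holds unless $\pi=v^2+1$.

For $\pi=v^2+1$, the element $v^6-1$ is a unit. By (R1) and Case 3, $O\mathbf U_{k'}=OR_{k'}$ for all $0<k'<\beta$. So $\pi^{-1}E_\beta\in V_\beta$ by Lemma 5.1. This element violates the condition for the extra $G_2$ pattern, so (ii) holds.

**The cases are exhaustive.** In types ADE, Case 2 covers every non-simple root. In the other types we use Bourbaki's coordinates. The non-simple roots not covered by Case 2 are:

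* $B_n$: those of the form $\epsilon_a-\epsilon_b$ or $\epsilon_a$;
* $C_n$: $\epsilon_{n-1}+\epsilon_n$;
* $F_4$: $\epsilon_2-\epsilon_4=\alpha_1+\alpha_2$, $\ \epsilon_3=\alpha_2+\alpha_3$, and $\epsilon_2=\alpha_1+\alpha_2+\alpha_3$;
* $G_2$, with $\alpha_1$ long as before: $\alpha_1+\alpha_2$ and $\alpha_1+2\alpha_2$.

For $C_n$, the short roots form a system $D_n$, and $2\epsilon_a=(\epsilon_a-\epsilon_n)+(\epsilon_a+\epsilon_n)$ for $a<n$.

For $F_4$, call the roots $\frac12(\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$ half-sums. The roots $\epsilon_a+\epsilon_b$ are visibly sums of two short roots. The roots $\epsilon_1$ and $\epsilon_1-\epsilon_b$ are sums of two half-sums. Every half-sum other than $\alpha_4$ is some $\epsilon_b$ plus a half-sum.

All the listed roots fall under Case 3 or Case 4. This proves Theorem D. ∎

## 7. Proof of Theorem E

*Injectivity.* By the PBW theorem for Yangians [FT, Appendix B], $Y$ is free over $\mathbb Q[\hbar]$ and $Y/\hbar Y=U(\mathfrak n[t])$. So it suffices to show that $\Psi(y)\ne0$ whenever $y\in Y_k$, $k\ne0$, has nonzero image $\bar y$ in $U(\mathfrak n[t])$.

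Split the variables into $m$ blocks. Substitute $x=z_B+c_x\hbar/2$ and let $\hbar\to0$. The factors $\zeta$ between different blocks tend to $1$, and those within a block become the factors defining $\Theta$. Hence the limit is computed as follows. Take the component of the $m$-fold coproduct of $\bar y$ with the weights of the blocks, put $t=z_B$ in the factor $B$, and apply $\Theta^{\otimes m}$.

Let $m$ be the PBW degree of $\bar y$. The part of the coproduct in which all $m$ weights are nonzero is then a nonzero element of $\mathfrak n[t]^{\otimes m}$. By (17), one of the limits is nonzero.

*The image.* Let $O=A_{(v-1)}$, $P=O[X_k^{\pm1}]$ and $R=OR_k$. Write $u$ for the rational variables, and let $\bar R$ be the ring of colour-symmetric elements of $\bar P=\mathbb Q[\hbar][u]$. Let $\mathfrak a\subset\bar R$ be the set of numerators of $Y_k$, and let $\mathfrak b\subset\bar R$ be the set described in the theorem. Both are homogeneous ideals.

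The substitution $v=e^{\hbar/2}$, $x=e^u$ identifies the completion of $P$ at $v=x=1$ with $\hat P=\mathbb Q[[\hbar,u]]$. Let $\hat R$ be the colour-symmetric part of $\hat P$. It is a completion of both $R$ and $\bar R$, so it is flat over both. The point of completion is fixed by all permutations, so
$$P\otimes_R\hat R=\hat P=\bar P\otimes_{\bar R}\hat R.$$
In $\hat P$, each $x-v^cx'$ is a unit times $u-u'-c\hbar/2$.

Quantum factorials are units in $O$. So $O\mathbf U_k$ is the sum, over all orderings of the colours of the variables, of the images of the $R$-linear maps
$$P\to R,\qquad g\mapsto\operatorname{Sym}\Big(g\prod_{a<b}\eta(z_a,z_b)\Big).$$
The ideal $\mathfrak a$ has the same description with the rational factors. The two kinds of factors differ by units of $\hat P$. Hence $\mathfrak a\hat R=\mathbf U_k\hat R$.

By (16) and §6.3, $O\mathbf U_k$ is also the kernel of $R\to\bigoplus P/\mathfrak q$. Here $\mathfrak q$ runs over the finitely many wheel ideals and the ideals in (16). The ideal $\mathfrak b$ is the kernel of the rational analogue of this map, and corresponding ideals have the same extension to $\hat P$. By flatness, $\mathfrak b\hat R=\mathbf U_k\hat R$.

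Homogeneous ideals with the same completion are equal. Hence $\mathfrak a=\mathfrak b$. ∎

## References

* [B] J. Beck, *Braid group action and quantum affine algebras*, Comm. Math. Phys. 165 (1994).
* [Da] I. Damiani, *From the Drinfeld realization to the Drinfeld–Jimbo presentation of affine quantum algebras: injectivity*, Publ. RIMS 51 (2015).
* [DK] J. Ding, S. Khoroshkin, *Weyl group extension of quantized current algebras*, Transform. Groups 5 (2000).
* [DPSSV] D.-E. Diaconescu, M. Porta, F. Sala, O. Schiffmann, E. Vasserot, *Cohomological Hall algebras of one-dimensional sheaves on surfaces and Yangians*, arXiv:2603.03386.
* [E] B. Enriquez, *On correlation functions of Drinfeld currents and shuffle algebras*, Transform. Groups 5 (2000).
* [FT] M. Finkelberg, A. Tsymbaliuk, *Shifted quantum affine algebras: integral forms in type A*, Arnold Math. J. 5 (2019).
* [GY] K. Goodearl, M. Yakimov, *Integral quantum cluster structures*, arXiv:2003.04434.
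* [HT1] Y. Hu, A. Tsymbaliuk, *Shuffle algebras and their integral forms: specialization map approach in types $B_n$ and $G_2$*, arXiv:2305.00810.
* [HT2] Y. Hu, A. Tsymbaliuk, *Shuffle algebras and their integral forms: specialization map approach in types $C_n$ and $D_n$*, J. Algebra 690 (2026), 475–546.
* [JN1] S. Jindal, A. Neguț, *K-theoretic Hall algebras and Coulomb branches*, arXiv:2605.19487.
* [JN2] S. Jindal, A. Neguț, *The loop-nilpotent cohomological Hall algebra*, arXiv:2607.23544.
* [Ki] Y. Kimura, *Quantum unipotent subgroup and dual canonical basis*, Kyoto J. Math. 52 (2012).
* [L1] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
* [L2] G. Lusztig, *Canonical bases arising from quantized enveloping algebras*, J. Amer. Math. Soc. 3 (1990).
* [L3] G. Lusztig, *Quantum groups at roots of 1*, Geom. Dedicata 35 (1990).
* [NT1] A. Neguț, A. Tsymbaliuk, *Quantum loop groups and shuffle algebras via Lyndon words*, Adv. Math. 439 (2024), 109482.
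* [NT2] A. Neguț, A. Tsymbaliuk, *Fusion and specialization for type ADE shuffle algebras*, arXiv:2408.02411.
* [Ta] T. Tanisaki, *Modules over quantized coordinate algebras and PBW-bases*, J. Math. Soc. Japan 69 (2017).
* [T1] A. Tsymbaliuk, *PBWD bases and shuffle algebra realizations for $U_v(L\mathfrak{sl}_n)$, $U_{v_1,v_2}(L\mathfrak{sl}_n)$, $U_v(L\mathfrak{sl}(m|n))$ and their integral forms*, Selecta Math. 27 (2021), 35. (Theorem numbering as quoted in [T2].)
* [T2] A. Tsymbaliuk, *Duality of Lusztig and RTT integral forms of $U_v(L\mathfrak{sl}_n)$*, arXiv:1909.11814.
* [T3] A. Tsymbaliuk, *Shuffle approach towards quantum affine and toroidal algebras*, arXiv:2209.04294.
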